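\documentclass{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fT}{\mathfrak T}
\newcommand{\hb}{\bar h}
\newcommand{\qalg}[2]{\left(\frac{#1,#2}{F}\right)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
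\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Unit groups of Eichler orders]{Unit groups of Eichler orders in totally definite quaternion algebras over totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a totally definite quaternion algebra over an arbitrary totally real field. For every level and every finite group $G$, we give closed formulas for the number of types, and for the number of ideal classes, of Eichler orders in $H$ with reduced unit group $G$. This extends the formulas of Li, Xue and Yu for maximal orders over real quadratic fields, and it also supplies the type numbers for cyclic $G$ that their results do not cover. In addition, we show that their sufficient condition $p\not\equiv1\pmod{24}$ for the existence of a superspecial abelian surface with endomorphism algebra $\Q(\sqrt p)$ is necessary.
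\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $F$ is a totally real number field of degree $g$, and $H$ is a totally definite quaternion $F$-algebra of discriminant $\fd$. We fix a nonzero ideal $\fn\subseteq O_F$ coprime to $\fd$ and an Eichler order $\cO_0\subset H$ of level $\fn$. Maximal orders are the case $\fn=O_F$. The \emph{reduced unit group} $\cO^\star:=\cO^\times/O_F^\times$ of an order $\cO\subset H$ is a finite subgroup of $\SO_3(\R)$. It is therefore a cyclic group $C_n$, a dihedral group $D_n$ of order $2n$ with $n\ge2$, or one of $A_4,S_4,A_5$.

For such a group $G$, the \emph{refined type number} $t(G)$ counts the \emph{types}, that is, the $H^\times$-conjugacy classes, of Eichler orders $\cO$ of level $\fn$ with $\cO^\star\simeq G$. The \emph{refined class number} $h(G)$ counts the classes of locally principal right $\cO_0$-ideals whose left order has reduced unit group $G$. We normalize it as
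\[
\hb(G):=\frac{h(G)}{2^{\omega}h(F)},\qquad \omega:=\#\{\fp:\fp\mid\fd\fn\}.
\]

The sums of these numbers over all $G$ are given by the classical class number and type number formulas \cite{Eichler,Pizer,Korner,Vigneras}; see \cite{LinXue} for a recent refinement by spinor genera. Less is known about the individual terms. Hashimoto \cite{Hashimoto} found them for $F=\Q(\sqrt p)$ with $p\equiv1\pmod 4$ and $\fd=\fn=O_F$. Li, Xue and Yu \cite{LXY} treated maximal orders over all real quadratic fields. They determined $t(G)$ and $h(G)$ for noncyclic $G$ by constructing the orders case by case, and they gave a procedure for computing $h(C_n)$. This yields $t(C_n)$ when $\fd=O_F$ and $h(F)$ is odd. In higher degree we know only of results for particular fields, such as the machine computations of Lewis and Schacher \cite{LS}.

The purpose of this paper is to give closed formulas for $t(G)$ and $h(G)$ with no restriction on $F$, $H$, $\fn$ or $G$. To state them, let $[\mathcal P]$ be $1$ if the assertion $\mathcal P$ holds and $0$ otherwise. Let $\cQ=F_+^\times/F^{\times2}$ be the group of totally positive square classes. It has the finite subgroups
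\[
\cU:=O_{F,+}^\times/O_F^{\times2}\ \subseteq\ \cV:=\{a\in\cQ: v_\fp(a)\text{ is even for all }\fp\nmid\fd\fn\}.
\]
For $a\in\cQ$ put $K_a=F(\sqrt{-a})$. Set $\cU_2=\cU$, and for $n\ge3$ set
\[
\cU_n:=\{a\in\cQ:\ \zeta_n\in K_a\text{ and }2+\zeta_n+\zeta_n^{-1}\in\cU\}.
\]
Define $\cV_n$ in the same way from $\cV$. For $n\ge3$ these sets have at most one element, and they are empty unless $\varphi(n)\mid 2g$.

For $n\ge2$ we define three \emph{dihedral sums}
\begin{equation}\label{eq:dih}
\alpha_n:=\sideset{}{'}\sum_{\substack{a\in\cU_n\\ b\in\cU}}\prod_{\fp\nmid\fd}\alpha_\fp,\qquad
\beta_n:=\sideset{}{'}\sum_{\substack{a\in\cV_n\\ b\in\cU}}\prod_{\fp\nmid\fd}\beta_\fp,\qquad
\gamma_n:=\sideset{}{'}\sum_{\substack{a\in\cU_n\\ b\in\cV}}\prod_{\fp\nmid\fd}\gamma_\fp,
\end{equation}
where the prime restricts to the pairs with $H\simeq\qalg{-a}{-b}$, and two \emph{cyclic sums}
\begin{equation}\label{eq:cyc}
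\lambda_n:=\sum_{a\in\cU_n}M_a\prod_{\fp\nmid\fd}\lambda_\fp,\qquad
\theta_n:=\sum_{a\in\cV_n}M_a\prod_{\fp\nmid\fd}\theta_\fp.
\end{equation}
Here
\[
M_a:=\frac{h(K_a)}{2h(F)[O_{K_a}^\times:O_F^\times]}\prod_{\fp\mid\fd}\frac{1-\chi_a(\fp)}2,
\]
and $\chi_a(\fp)$ is $1$, $0$ or $-1$ as $\fp$ is split, ramified or inert in $K_a$.

The local factors depend on $n,a,b$ and are elementary. Let $\fp$ have residue characteristic $p$ and norm $q$, and let $\delta_a$ be the exponent of $\fp$ in the discriminant of $K_a/F$. Put $\tau=v_\fp(p)/\varphi(n)$ if $n$ is a power of $p$, and $\tau=0$ otherwise. If $\fp\nmid\fd\fn$, then
\begin{align}
\alpha_\fp=\beta_\fp=\gamma_\fp&=
\begin{cases}
1+2\tau\,[\chi_b(\fp)=1]&\text{if }p\ne2,\\[2pt]
\bigl(q^{\lfloor W/2\rfloor+1}+q^{\lceil W/2\rceil}-2\bigr)/(q-1)&\text{if }p=2,
\end{cases}\label{eq:locdih}\\
\lambda_\fp=\theta_\fp&=q^f+(1-\chi_a(\fp))\frac{q^f-1}{q-1},\label{eq:loccyc}
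\end{align}
where
\[
W=\min\{\tau,\ 2\tau+1-\delta_a,\ v_\fp(4)+1-\delta_b\},\qquad f=\tau-\delta_a/2.
\]
These factors equal $1$ when $\tau=0$. The factors at $\fp\mid\fn$ are given in Proposition~\ref{prop:local}. Lastly, put $x_n^*:=\sum_{m\ge1}\mu(m)x_{mn}$ for $x\in\{\alpha,\gamma,\lambda\}$, and
\[
\beta_n^\circ:=\sum_{m\text{ odd}}\mu(m)(\beta_{2mn}-\alpha_{2mn}),\qquad
\theta_n^\circ:=\sum_{m\text{ odd}}\mu(m)(\theta_{2mn}-\lambda_{2mn}).
\]
All these sums are finite. The next three theorems are the main results.

\begin{thm}\label{thm:exc}
Let $\fm$ be the largest divisor of $2O_F$ whose prime factors all have even residue degree. If $H\simeq\qalg{-1}{-1}$ and $\fn\mid\fm$, let $N$ be the number of divisors of $\fm\fn^{-1}$. Otherwise let $N=0$. Then
\begin{align*}
t(S_4)=\hb(S_4)&=[N>0,\ \fn=O_F\text{ and }2\in\cU],\\
t(A_5)=\hb(A_5)&=[N>0,\ \fn=O_F\text{ and }\sqrt5\in F],\\
t(A_4)&=\lceil N/2\rceil-t(S_4)-t(A_5),\\
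\hb(A_4)&=\tfrac12\bigl(N-t(S_4)\bigr)-t(A_5).
\end{align*}
\end{thm}

\begin{thm}\label{thm:dih}
We have
\begin{align*}
\hb(D_2)&=\tfrac12\alpha_2^*-\tfrac13\alpha_2+\tfrac12t(S_4)-\tfrac16N,\\
\hb(D_n)&=\tfrac12\alpha_n^*-[n\in\{3,4\}]\,t(S_4)-[n\in\{3,5\}]\,t(A_5)&&(n\ge3),\\
t(D_n)&=\hb(D_n)+\tfrac12\beta_n^\circ-[n=2]\bigl(t(A_4)-\hb(A_4)\bigr)&&(n\ge2).
\end{align*}
\end{thm}

\begin{thm}\label{thm:cyc}
For $n\ge2$ we have
\begin{align*}
\hb(C_n)&=n\lambda_n^*-\tfrac14\alpha_n^*-[n=3]\,\hb(A_4)-[n=2]\sum_{m\ge3\text{ odd}}\hb(D_m),\\
t(C_n)&=n(\lambda_n^*+\theta_n^\circ)+\tfrac14\gamma_n^*-\tfrac12(\alpha_n^*+\beta_n^\circ)
-[n=3]\,t(A_4)-[n=2]\sum_{m\ge3\text{ odd}}t(D_m).
\end{align*}
With $M:=2^{1-g-\omega}|\zeta_F(-1)|\Nm(\fn)\prod_{\fp\mid\fd}(\Nm\fp-1)\prod_{\fp\mid\fn}(1+1/\Nm\fp)$, we have
\begin{align*}
\hb(C_1)&=M+\sum_{n\ge2}\varphi(n)\lambda_n-\sum_{G\ne C_1}\hb(G),\\
t(C_1)&=M+\sum_{n\ge2}\varphi(n)\theta_n-\sum_{G\ne C_1}t(G).
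\end{align*}
\end{thm}

The proofs locate the orders on Bruhat--Tits trees, and unlike \cite{LXY} we do not write down bases for them. One consequence is a bound that depends only on the degree.

\begin{cor}\label{cor:bound}
In all totally definite quaternion $F$-algebras together, there are fewer than $8^g$ types of maximal orders with noncyclic reduced unit group.
\end{cor}

The following special case shows that exponential growth in $g$ does occur.

\begin{thm}\label{thm:tower}
Let $g\ge8$ be a power of $2$, $F=\Q(\zeta_{4g}+\zeta_{4g}^{-1})$, $H=\qalg{-1}{-1}$ and $\fn=O_F$. Put $h_a=h(K_a)/h(F)$. Then
\[
t(S_4)=t(D_g)=t(D_{2g})=1,\quad t(C_g)=t(C_{2g})=\frac{h_1-1}2,\quad t(C_3)=\frac{h_3-1}2.
\]
If $n\ge2$ divides $g/2$ and $y=2^{g/(2n)}$, then
\begin{align*}
t(C_n)&=\frac{nh_1}{4g}(y^4-y^2)-\frac34(y^2-y),\\
t(D_n)&=\begin{cases}\frac12(y-1)(y-2)&\text{if }n=2,\\ \frac32(y^2-y)-[n=4]&\text{if }n\ge4.\end{cases}
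\end{align*}
No other nontrivial group occurs.
\end{thm}

Li, Xue and Yu used their formulas to construct superspecial abelian surfaces with endomorphism algebra $\Q(\sqrt p)$ in each characteristic $p\not\equiv1\pmod{24}$ \cite[Section~9]{LXY}. We prove that this range is optimal; compare \cite[Theorem~1.3]{Yu} for elliptic curves.

\begin{thm}\label{thm:surf}
If $p\equiv1\pmod{24}$, then no supersingular abelian surface over a field of characteristic $p$ has endomorphism algebra $\Q(\sqrt p)$.
\end{thm}

Several ideas in the proofs come from earlier work. Counting the orders that contain a given finite group, modulo its normalizer, is the method of \cite{LXY}. Mass formulas weighted by finite subgroups were used by Ibukiyama \cite{Ibukiyama} to find automorphism groups of quaternion hermitian lattices. Chinburg and Friedman \cite{CF} studied finite subgroups of $H^\times/F^\times$ and their action on trees in the setting of Kleinian groups. The local geometry in Lemmas~\ref{lem:one} and~\ref{lem:two} is essentially due to Arenas-Carmona, Saavedra and Bravo \cite{AC,ACS,ACB}; see also \cite{AAS,ACB2,Du} for fixed trees of finite groups. We include proofs in the form that we need.

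Section~\ref{sec:local} computes the local factors, and Section~\ref{sec:strategy} interprets the five sums as masses. The noncyclic and cyclic groups are treated in Sections~\ref{sec:noncyclic} and~\ref{sec:cyclic}. Theorems~\ref{thm:tower} and~\ref{thm:surf} are proved in Sections~\ref{sec:tower} and~\ref{sec:surf}.

\section{Preliminaries on Eichler orders over local fields}\label{sec:local}

In this section $k$ is a finite extension of $\Q_p$, with uniformizer $\pi$ and residue field of order $q$. We extend its normalized valuation $v$ to $\bar k$, and put $e=v(2)$ and $\tau_n=v(1-\zeta_n)$. Thus $\tau_1=\infty$ and $\tau_2=e$, and for $n\ge2$ the number $\tau_n$ is the $\tau$ of the introduction.

Let $\fT$ be the Bruhat--Tits tree of $\PGL_2(k)$, regarded as a metric space with edges of length $1$. A \emph{subtree} is a connected union of vertices and edges. A \emph{path} is an unoriented segment between two vertices, possibly of length $0$. To \emph{fix} a set means to fix it pointwise. We use the following standard facts \cite[II.2]{Vigneras}, \cite[Chapter~23]{Voight}. The Eichler orders $\cO\subset M_2(k)$ of level $\pi^\ell$ correspond bijectively to the paths of length $\ell$. The normalizer of $\cO$ is the stabilizer of its path, and $k^\times\cO^\times$ is the subgroup that fixes the path. For every vertex $P$ and every invertible matrix $x$, we have $d(P,xP)\equiv v(\det x)\pmod 2$.

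Let $k'$ be the compositum of the quadratic extensions of $k$. After rescaling the metric, the tree $\fT'$ of $\PGL_2(k')$ contains $\fT$ isometrically and equivariantly. The points of $\fT'$ are represented by pairs $(z,t)\in k'\times\R$, with
\[
d\bigl((z,t),(z',t')\bigr)=t+t'-2\min\{t,t',v(z-z')\}.
\]
The points of $\fT$ are those that have a representative with $z\in k$. The ends of $\fT'$ form $\mathbb P^1(k')$.

Let $E\subset M_2(k)$ be a quadratic \'etale algebra with discriminant of valuation $\delta$, so that $0\le\delta\le2e+1$. Put $\iota=\min\{\delta,1\}$. Let $L\subset\fT'$ be the line joining the two fixed points of $E^\times$ in $\mathbb P^1(k')$, and let $S$ be the image of $L$ under the nearest point projection onto $\fT$. The \emph{height} of $P\in\fT$ is
\[
\hgt(P):=d(P,S)-\iota/2.
\]

\begin{lem}\label{lem:one}
\begin{enumerate}
\item The set $S$ is the line $L$, a vertex, or the midpoint of an edge, according as $E$ is split, inert or ramified. Moreover $\rho:=d(L,\fT)=(\delta-\iota)/2$. In particular, the heights of the vertices are the nonnegative integers.
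\item Let $\eta\in E^\times/k^\times$ have order $n\ge2$, and put $f=\tau_n-\delta/2$. Then $f\in\frac12\Z$, and
\[
d(P,\eta P)=2\max\{0,\hgt(P)-f\}\qquad\text{for all }P\in\fT.
\]
If $v(\det\eta)$ is even, then $f$ is a nonnegative integer.
\end{enumerate}
\end{lem}

\begin{proof}
The split case of (1) is clear. If $E$ is a field, write $O_E\simeq O_k[\vartheta]$ with $\vartheta\in k'$, taking $\vartheta$ to be a uniformizer in the ramified case. After conjugation, $E$ is generated by the companion matrix of $\vartheta$, and the fixed points are $\vartheta$ and $\bar\vartheta$. Since $v(\vartheta-\bar\vartheta)=\delta/2$, the line $L$ consists of the points $(\vartheta,t)$ and $(\bar\vartheta,t)$ with $t\ge\delta/2$. The point $(\vartheta,t)$ lies in $\fT$ exactly when $t\le\max_{z\in k}v(\vartheta-z)=\iota/2$. This proves (1), and shows that $d(P,L)=\hgt(P)+\delta/2$ for $P\in\fT$.

For (2), choose a coordinate over $k'$ in which $\eta$ is $z\mapsto\zeta z$, with $\zeta$ a primitive $n$th root of unity. As $[k(\zeta):k]\le2$, we have $\tau_n\in\frac12\Z$. For $P=(z,t)$,
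\[
d(P,L)=\max\{0,t-v(z)\},\qquad d(P,\eta P)=2\max\{0,t-v(z)-\tau_n\},
\]
which gives the formula. If $v(\det\eta)$ is even, then $\eta$ moves every vertex an even distance, so $f\in\Z$. Since $\eta$ has finite order and inverts no edge, it fixes a vertex, so $f\ge0$.
\end{proof}

The \emph{thick line} of \emph{stem length} $m$ and \emph{depth} $r$ is the set of points within distance $r$ of a path of length $m$. Here $m,r$ are nonnegative integers.

\begin{lem}\label{lem:paths}
The number $\Pi_\ell(m,r)$ of paths of length $\ell$ in this thick line is
\[
\Pi_\ell(m,r)=\begin{cases}
(m+1)q^r+2(q^r-1)/(q-1)&\text{if }\ell=0,\\
\frac12(q+1)q^{\ell-1}\,\Pi_0(m,r-\frac\ell2)&\text{if }0<\ell\le2r,\ \ell\text{ even},\\
q^{\ell-1}\bigl(\Pi_0(m,r-\frac{\ell-1}2)-1\bigr)&\text{if }0<\ell\le2r,\ \ell\text{ odd},\\
q^{2r}\max\{0,m+2r+1-\ell\}&\text{if }\ell>2r.
\end{cases}
\]
\end{lem}

\begin{proof}
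There are $((m+1)(q-1)+2)q^{s-1}$ vertices at distance $s\ge1$ from the stem, which gives $\Pi_0$. The number of edges is $\Pi_0-1$. Suppose that $r\ge1$ and $\ell\ge2$. A path of length $\ell$ lies in the thick line if and only if the path obtained by deleting its two end edges lies in the thick line of depth $r-1$. Each vertex is obtained in this way from $q(q+1)/2$ paths, and each path of positive length from $q^2$ paths. The formulas follow by iteration.
\end{proof}

Now let $i,j\in M_2(k)$ be invertible with $ij=-ji$. Put $E_1=k[i]$ and $E_2=k[j]$, and give the objects attached to them the subscripts $1$ and $2$. For real $x,y$, let $Z(x,y)$ be the subtree spanned by the vertices with $\hgt_1\le x$ and $\hgt_2\le y$. It equals $Z(\lfloor x\rfloor,\lfloor y\rfloor)$.

\begin{lem}\label{lem:two}
For integers $x,y$ put
\begin{align*}
W&=\min\{2x+\iota_1,\ 2y+\iota_2,\ x+y+\tfrac12(\delta_1+\delta_2)-e\},\\
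\Lambda&=\max\{0,\ [E_1\text{ split}](2y-2x+\delta_2-2e),\ [E_2\text{ split}](2x-2y+\delta_1-2e)\}.
\end{align*}
If $W<0$, then $Z(x,y)$ is empty. Otherwise $W$ is an integer, and $Z(x,y)$ is a thick line of depth $r=\lfloor W/2\rfloor$ and stem length $\Lambda+W-2r$.
\end{lem}

\begin{proof}
We may assume that $x,y\ge0$. Put $R_1=x+\iota_1/2$ and $R_2=y+\iota_2/2$. Then $Z=Z(x,y)$ is the intersection of the two subtrees $\{P:d(P,S_u)\le R_u\}$, $u=1,2$.

In a suitable coordinate over $k'$, the elements $i$ and $j$ act as $z\mapsto-z$ and $z\mapsto1/z$. Then $L_1$ joins $0$ to $\infty$, and $L_2$ joins $1$ to $-1$. Hence $d(L_1,L_2)=e$, and the two lines have at most one common point. By Lemma~\ref{lem:one}, the sets $S_1$ and $S_2$ also have at most one common point. Let $D$ be their distance, attained at $P_1\in S_1$ and $P_2\in S_2$. If $D>0$, every segment from $L_1$ to $L_2$ passes through $P_1$ and $P_2$, so $e=\rho_1+D+\rho_2$. If $D=0$, then $e\le\rho_1+\rho_2$. Thus $D=\max\{0,e-\rho_1-\rho_2\}$. Since $\rho_u\le e$, we can rewrite
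\begin{align*}
W&=\min\{2R_1,\ 2R_2,\ R_1+R_2-D\},\\
\Lambda&=2\max\{0,\ [E_1\text{ split}](R_2-R_1-D),\ [E_2\text{ split}](R_1-R_2-D)\}.
\end{align*}

Suppose first that $|R_1-R_2|\le D$, so that $W=R_1+R_2-D$ and $\Lambda=0$. There is a point $Q\in[P_1,P_2]$ with $d(Q,S_u)=R_u-W/2$ for both $u$. For any $P$ we have $d(P,S_u)\le d(P,Q)+d(Q,S_u)$. Equality holds for at least one $u$, because no component of $\fT\smallsetminus\{Q\}$ meets both $S_1$ and $S_2$. Hence $Z=\{P:d(P,Q)\le W/2\}$.

By symmetry, it remains to treat the case $R_2-R_1>D$. Here $W=2R_1$, and
\[
J:=\{P\in S_1:d(P,S_2)\le R_2-R_1\}
\]
is a segment of length $\Lambda$ containing $P_1$. Its $R_1$-neighborhood lies in $Z$. Conversely, let $P\in Z$. If the projection of $P$ to $S_1$ lies in $J$, then $d(P,J)=d(P,S_1)\le R_1$. If it does not, then $d(P,J)=d(P,S_2)-(R_2-R_1)\le R_1$.

So in all cases $Z$ is the $W/2$-neighborhood of a segment of length $\Lambda$. If $\Lambda>0$, then $W/2\in\{x,y\}$, and the segment is a path because it is an intersection of two subtrees. If $\Lambda=0$ and $W\ge0$, then $Z$ is both a ball and a subtree, so each of its diameters is a path. Hence $W$ is an integer, and the center is a vertex or the midpoint of an edge according as $W$ is even or odd.
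\end{proof}

Let $z_\ell(x,y)$ be the number of paths of length $\ell$ in $Z(x,y)$. With $W,\Lambda,r$ evaluated at $(\lfloor x\rfloor,\lfloor y\rfloor)$, we have shown that
\[
z_\ell(x,y)=\Pi_\ell(\Lambda+W-2r,\,r)\quad\text{if }W\ge0,\qquad z_\ell(x,y)=0\quad\text{otherwise}.
\]

Let $Y$ be an $E_1^\times$-stable set of paths. Its \emph{weight} is defined to be $|Y|$ if $E_1$ is inert, and $|Y|/2$ if $E_1$ is ramified. If $E_1=k\times k$, the weight is the number of orbits in $Y$ of the translation $(\pi,1)$. Let $c_\ell(x)$ be the weight of the set of paths of length $\ell$ on which $\hgt_1\le x$. Then $c_\ell(x)=0$ for $x<0$, and for $r=\lfloor x\rfloor\ge0$,
\[
c_\ell(x)=\begin{cases}
\Pi_\ell(0,r)&\text{if $E_1$ is inert},\\
\frac12\Pi_\ell(1,r)&\text{if $E_1$ is ramified},\\
\Pi_\ell(\ell+1,r)-\Pi_\ell(\ell,r)&\text{if $E_1$ is split}.
\end{cases}
\]
Indeed, in the split case the weight is $\lim_{m\to\infty}\Pi_\ell(m,r)/m$, and $\Pi_\ell(m,r)$ is an affine function of $m$ for $m\ge\ell$.

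\begin{prop}\label{prop:local}
Let $\eta\in E_1^\times/k^\times$ have order $n\ge2$, and let $\ell\ge0$. Put
\[
f=\tau_n-\tfrac12\delta_1,\qquad f'=e-\tfrac12\delta_2,\qquad
\sigma=[\,n\text{ is even and }0<\ell\le2(\tau_{n/2}-\tau_n)\,].
\]
Among the paths of length $\ell$, the numbers of those fixed by $\eta$ and $j$, of those stabilized by $\eta$ and fixed by $j$, and of those fixed by $\eta$ and stabilized by $j$, are respectively
\begin{align*}
\alpha_\fp&:=z_\ell(f,f'),\\
\beta_\fp&:=\alpha_\fp+\tfrac\sigma2\bigl(z_0(f+\tfrac\ell2,f')-z_0(f+\tfrac{\ell-1}2,f')\bigr),\\
\gamma_\fp&:=\alpha_\fp+\tfrac12[\ell>0]\bigl(z_0(f,f'+\tfrac\ell2)-z_0(f,f'+\tfrac{\ell-1}2)\bigr).
\end{align*}
The set of those fixed by $\eta$ and the set of those stabilized by $\eta$ have weights
\[
\lambda_\fp:=c_\ell(f),\qquad
\theta_\fp:=\lambda_\fp+\tfrac\sigma2\bigl(c_0(f+\tfrac\ell2)-c_0(f+\tfrac{\ell-1}2)\bigr).
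\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:one}, a vertex is fixed by $\eta$ when $\hgt_1\le f$, and by $j$ when $\hgt_2\le f'$, and only then. This gives $\alpha_\fp$ and $\lambda_\fp$.

A path is stabilized but not fixed by $\eta$ exactly when $\ell>0$ and its ends are $P$ and $\eta P$, with $\hgt_1(P)=f+\ell/2$ and $\eta^2P=P$. For a vertex of this height, the condition $\eta^2P=P$ fails if $n$ is odd and holds if $n=2$. For even $n\ge4$ it means that $f+\ell/2\le\tau_{n/2}-\delta_1/2$. So it is equivalent to $\sigma=1$. If moreover $jP=P$, then $j\eta P=\eta^{-1}P=\eta P$, so $j$ fixes the path. Each path has two ends, and $f+\ell/2\in\frac12\Z$. This gives $\beta_\fp$ and $\theta_\fp$.

In the same way, the paths reversed by $j$ have ends $P$ and $jP$ with $\hgt_2(P)=f'+\ell/2$. If $\eta$ fixes $P$, then it fixes $jP$. This gives $\gamma_\fp$.
\end{proof}

The local factors in \eqref{eq:dih} and \eqref{eq:cyc} are these five numbers, taken for $k=F_\fp$, $\ell=v_\fp(\fn)$, $E_1=K_a\otimes_F F_\fp$ and $E_2=K_b\otimes_F F_\fp$.

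Let us check that they agree with \eqref{eq:locdih} and \eqref{eq:loccyc} when $\ell=0$ and the determinants of $\eta$ and $j$ have even valuation. Then $f$ and $f'$ are nonnegative integers, and $c_0(f)$ is \eqref{eq:loccyc}. At $(x,y)=(f,f')$, Lemma~\ref{lem:two} gives
\[
W=\min\{\tau_n,\ 2\tau_n+1-\delta_1,\ 2e+1-\delta_2\},\qquad
\Lambda=[E_2\text{ split}]\max\{0,2\tau_n-4e\}.
\]
If $p\ne2$, the quantity $2f'+\iota_2$ in Lemma~\ref{lem:two} vanishes and takes the place of $2e+1-\delta_2$ in this minimum, so that $W=0$ and $Z(f,f')$ is a path of length $\Lambda$. If $p=2$, then $\tau_n\le e$, the displayed value of $W$ holds as it stands, and $Z(f,f')$ is a ball of diameter $W$. This is \eqref{eq:locdih}. If $\tau_n=0$, then $f=\delta_1=0$ and all five factors equal $1$.

\section{The general strategy}\label{sec:strategy}

Put $\Gamma=H^\times/F^\times$, and let $\nu:\Gamma\to\cQ$ be induced by the reduced norm. A real place of $F$ embeds $\Gamma$ in $\SO_3(\R)$. Let $\cX$ be the set of Eichler orders of level $\fn$ in $H$. A member of $\cX$ amounts to a path of length $v_\fp(\fn)$ in the tree $\fT_\fp$ of $H_\fp$ for each $\fp\nmid\fd$, equal to the path of $\cO_0$ for almost all $\fp$. The group $\Gamma$ acts on $\cX$ with finitely many orbits and with finite stabilizers $\Aut(\cO)\supseteq\cO^\star$.

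\begin{lem}\label{lem:units}
Let $x\in\Gamma$ and $\cO\in\cX$.
\begin{enumerate}
\item $x\in\Aut(\cO)$ if and only if $x$ stabilizes every path of $\cO$. In this case $\nu(x)\in\cV$.
\item $x\in\cO^\star$ if and only if $\nu(x)\in\cU$ and $x$ fixes every path of $\cO$.
\item The square of every element of $\Aut(\cO)$ lies in $\cO^\star$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) and the necessity in (2) follow from the facts recalled in Section~\ref{sec:local}. If $\nu(x)\in\cU$, represent $x$ by an element whose reduced norm is a unit. This element lies in $\cO_\fp^\times$ for $\fp\mid\fd$. It also lies in $\cO_\fp^\times$ for $\fp\nmid\fd$ if it fixes the path at $\fp$. This proves (2), and (3) follows.
\end{proof}

For a $\Gamma$-invariant function $\phi$ on $\cX$, define
\[
\int\phi:=\sum_{\cO\in\Gamma\backslash\cX}\frac{\phi(\cO)}{|\Aut(\cO)|}.
\]
The number of right ideal classes of $\cO_0$ whose left order is conjugate to $\cO$ is $2^\omega h(F)/[\Aut(\cO):\cO^\star]$; see \cite[III.5]{Vigneras} or \cite[Sections~18.5 and~23.4]{Voight}. Therefore
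\begin{equation}\label{eq:hbar}
\int[\cO^\star\simeq G]=\frac{\hb(G)}{|G|}.
\end{equation}
In this notation, Eichler's mass formula \cite[V.2]{Vigneras}, \cite[Section~26.1]{Voight} states that $\int1=M$.

Suppose that $\Gamma$ acts transitively on a set $\Omega$, and let $\mathcal R\subseteq\cX\times\Omega$ be a $\Gamma$-stable subset with finite fibers $\mathcal R_\cO$ over $\cX$. If $o\in\Omega$ has stabilizer $\Gamma_o$ and fiber $Y\subseteq\cX$, then
\begin{equation}\label{eq:unfold}
\int|\mathcal R_\cO|=\sum_{\cO\in\Gamma_o\backslash Y}\frac1{|\Aut(\cO)\cap\Gamma_o|}.
\end{equation}
Indeed, both sides count the $\Gamma$-orbits in $\mathcal R$, each weighted by the reciprocal of the order of its stabilizer. If $\Gamma_o$ is finite, the right side is $|Y|/|\Gamma_o|$.

Let $K=F(i)\subset H$ be a quadratic extension of $F$, with $i^2=-a$, and put $T_K=K^\times/F^\times$. By Hilbert's Theorem 90, the map $z\mapsto z/\bar z$ identifies the torsion subgroup of $T_K$ with the group of roots of unity of $K$. So $T_K$ has a subgroup of order $n\ge2$ if and only if $\zeta_n\in K$, and this subgroup is then unique. It is generated by the class $\eta_n$ of $i$ if $n=2$, and of $1+\zeta_n$ if $n\ge3$. Thus $a\in\cU_n$ (resp.~$a\in\cV_n$) means that $\eta_n$ exists and $\nu(\eta_n)\in\cU$ (resp.~$\nu(\eta_n)\in\cV$).

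The stabilizer of $K$ in $\Gamma$ is the union of $T_K$ and one further coset $J_K$, which consists of the classes of the elements $j$ with $ij=-ji$. For $\cO\in\cX$ put
\[
w=|\cO^\star\cap T_K|,\quad w'=|\Aut(\cO)\cap T_K|,\quad
s=|\cO^\star\cap J_K|,\quad s'=|\Aut(\cO)\cap J_K|.
\]
Then $s\in\{0,w\}$ and $s'\in\{0,w'\}$. Also $w'\in\{w,2w\}$ by Lemma~\ref{lem:units}(3).

\begin{prop}\label{prop:mass}
For $n\ge2$, with $K$ running over the quadratic extensions of $F$ in $H$,
\begin{gather*}
\alpha_n=4\int\sum_K[n\mid w]\,s,\qquad
\beta_n=4\int\sum_K[n\mid w']\,s,\qquad
\gamma_n=4\int\sum_K[n\mid w]\,s',\\
\lambda_n=\int\sum_K[n\mid w],\qquad \theta_n=\int\sum_K[n\mid w'].
\end{gather*}
\end{prop}

\begin{proof}
To a pair $(K,j)$ with $K=F(i)$ and $j\in J_K$, attach $(a,b)=(\nu(i),\nu(j))$. By the Skolem--Noether theorem, this identifies the $\Gamma$-orbits of pairs with the $(a,b)\in\cQ^2$ such that $H\simeq\qalg{-a}{-b}$. The stabilizer of a pair is $\{1,i,j,ij\}$, of order $4$. By \eqref{eq:unfold}, the contribution of $(a,b)$ to $4\int\sum_K[n\mid w]s$ is the number of $\cO\in\cX$ with $\eta_n,j\in\cO^\star$. By Lemma~\ref{lem:units}, this is zero unless $a\in\cU_n$ and $b\in\cU$. In that case it is $\prod_{\fp\nmid\fd}\alpha_\fp$ by Proposition~\ref{prop:local}. The same argument applies to $\beta_n$ and $\gamma_n$.

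For the cyclic sums, consider the fields $K\simeq K_a$. They contribute nothing to $\int\sum_K[n\mid w]$ unless $a\in\cU_n$, so assume this. If $K_a$ does not embed in $H$, then some $\fp\mid\fd$ splits in $K_a$, and $M_a=0$. Otherwise fix one such $K$, and put $T=T_K$ and $Y=\{\cO\in\cX:\eta_n\in\cO^\star\}$. Apply \eqref{eq:unfold} to the set of $F$-embeddings $K_a\to H$. Each subfield is the image of two embeddings, so the contribution of $a$ is
\[
\frac12\sum_{\cO\in T\backslash Y}\frac1{|\Aut(\cO)\cap T|}.
\]

The finite adelic group $\widehat T=\widehat K^\times/\widehat F^\times$ acts on $Y$ with compact open stabilizers, and $Y$ is a restricted product of local sets $Y_\fp$. Give the image $T_\fp^0$ of $O_{K_\fp}^\times$ in $T_\fp=K_\fp^\times/F_\fp^\times$ volume $1$. A $\widehat T$-orbit with stabilizer $C$ contributes $\vol(T\backslash\widehat T)/\vol(C)$ to the last sum. Hence the contribution of $a$ equals
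\[
\frac12\vol(T\backslash\widehat T)\prod_\fp\ \sum_{y\in T_\fp\backslash Y_\fp}\frac1{\vol(\operatorname{Stab}y)}.
\]

Put $T^0=\prod_\fp T_\fp^0$, and let $c$ be the order of the kernel of $\Cl(O_F)\to\Cl(O_K)$. The group $\widehat T/TT^0$ is the cokernel, of order $c\,h(K)/h(F)$. The group $T\cap T^0$ is an extension of the kernel by $O_K^\times/O_F^\times$. So
\[
\vol(T\backslash\widehat T)=\frac{h(K)}{h(F)[O_K^\times:O_F^\times]}.
\]
If $K_\fp$ is a field, then $\vol(T_\fp)$ is its ramification index, and the local sum is $|Y_\fp|/\vol(T_\fp)$. If $K_\fp$ is split, then $T_\fp=(\pi,1)^\Z\times T_\fp^0$, and the local sum is the number of orbits of $(\pi,1)$ in $Y_\fp$. For $\fp\nmid\fd$ we thus obtain the weight of $Y_\fp$, which is $\lambda_\fp$. For $\fp\mid\fd$ the set $Y_\fp$ is a point, and we obtain $(1-\chi_a(\fp))/2$. This proves the formula for $\lambda_n$. For $\theta_n$, take $a\in\cV_n$ and $Y=\{\cO:\eta_n\in\Aut(\cO)\}$ instead.
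\end{proof}

We call $K$ an \emph{axis of order $n$} of $\cO$ if $w=n\ge2$. An axis is \emph{reversible} if $s\ne0$, and \emph{doubled} if $w'=2w$. M\"obius inversion gives
\begin{gather*}
\sum_m\mu(m)[mn\mid w]=[w=n],\\
\sum_{m\text{ odd}}\mu(m)\bigl([2mn\mid w']-[2mn\mid w]\bigr)=[w=n\text{ and }w'=2n].
\end{gather*}
For the second identity, note that the difference vanishes if $w'=w$, and that for $w'=2w$ it records whether $w/(mn)$ is an odd integer. With $K$ running over the axes of order $n$, Proposition~\ref{prop:mass} now becomes
\begin{align}
\lambda_n^*&=\int\#\{K\},&\theta_n^\circ&=\int\#\{K\text{ doubled}\},\label{eq:ax1}\\
\alpha_n^*&=4n\int\#\{K\text{ reversible}\},&\beta_n^\circ&=4n\int\#\{K\text{ reversible and doubled}\},\label{eq:ax2}\\
\gamma_n^*&=4\int\sum_Ks'.\label{eq:ax3}
\end{align}

The axes of $\cO$ correspond to the rotation axes of $\cO^\star\subset\SO_3(\R)$. An axis is reversible when some element of $\cO^\star$ exchanges its two poles. They are listed below, where $n^{(c)}$ stands for $c$ axes of order $n$.
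\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|l|l|}
\hline
\cO^\star&\text{reversible axes}&\text{irreversible axes}\\ \hline
C_m,\ m\ge2&&m^{(1)}\\
D_m,\ m\text{ odd}&m^{(1)}&2^{(m)}\\
D_m,\ m\text{ even}&m^{(1)},\ 2^{(m)}&\\
A_4&2^{(3)}&3^{(4)}\\
S_4&2^{(6)},\ 3^{(4)},\ 4^{(3)}&\\
A_5&2^{(15)},\ 3^{(10)},\ 5^{(6)}&\\ \hline
\end{array}
\end{equation}

\section{Refined type numbers for noncyclic reduced unit groups}\label{sec:noncyclic}

We start with the three exceptional groups, since they enter the formulas for the dihedral ones.

\begin{proof}[Proof of Theorem~\ref{thm:exc}]
Each exceptional group contains $A_4$. The Klein subgroup of $A_4$ is its commutator subgroup, so $\nu$ is trivial on it. If $\Gamma$ contains $A_4$, it follows that $H\simeq\qalg{-1}{-1}$. We may therefore assume that $H=\qalg{-1}{-1}$, with standard generators $i,j$. Put $\xi=(1+i+j+ij)/2$, and consider the subgroups
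\[
V=\langle i,j\rangle\simeq D_2,\qquad \mathsf A=\langle V,\xi\rangle\simeq A_4,\qquad
\mathsf S=\langle\mathsf A,1+i\rangle\simeq S_4
\]
of $\Gamma$. The group $\mathsf S$ is the normalizer of $V$, and also of $\mathsf A$, even in $\SO_3(\R)$. Every Klein subgroup of $\Gamma$ on which $\nu$ is trivial is conjugate to $V$. Hence every subgroup isomorphic to $A_4$ or $S_4$ is conjugate to $\mathsf A$ or $\mathsf S$.

We claim that for $\fp\nmid\fd$, the vertices fixed by $\mathsf A$ span a path of length $v_\fp(\fm)$, and that $\mathsf S/\mathsf A$ exchanges its ends (compare \cite{ACB2}). If $\fp$ is not dyadic, then $V$ fixes a single vertex by \eqref{eq:locdih}, and the claim follows. Let $\fp$ be dyadic, with $e=v_\fp(2)$. The element $(1+i)/\pi^{\lfloor e/2\rfloor}$ is integral, so $F_\fp[i]$ has discriminant exponent at most $e+1$. By Section~\ref{sec:local}, the vertices fixed by $V$ span a ball of diameter $e$. Its center $Q$ is fixed by $\mathsf S$. Since $\tau_3=0$, Lemma~\ref{lem:one} shows that the fixed set of $\xi$ is a vertex if $\fp$ has odd residue degree, and a line if it has even residue degree. In both cases it contains $Q$. The element $i-j$ of $\mathsf S\smallsetminus\mathsf A$ conjugates $\xi$ to $\bar\xi$, so it reverses the line. This proves the claim.

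The primes dividing $\fd$ have odd local degree over $\Q_2$, so they do not divide $\fm$. By Lemma~\ref{lem:units}, the set $Y=\{\cO\in\cX:\mathsf A\subseteq\cO^\star\}$ has
\[
\prod_\fp\max\{0,\ v_\fp(\fm)-v_\fp(\fn)+1\}=N
\]
elements. By the claim, $\mathsf S/\mathsf A$ has one fixed point in $Y$ if all the factors are odd, and none otherwise. So it has $\lceil N/2\rceil$ orbits. Within each exceptional group, the subgroups isomorphic to $A_4$ are conjugate. Hence these orbits correspond to the types with exceptional reduced unit group:
\begin{equation}\label{eq:exc1}
t(A_4)+t(S_4)+t(A_5)=\lceil N/2\rceil.
\end{equation}
Applying \eqref{eq:unfold} to the set of conjugates of $\mathsf A$, and using \eqref{eq:hbar}, we also get
\begin{equation}\label{eq:exc2}
\tfrac1{12}\hb(A_4)+\tfrac1{24}\hb(S_4)+\tfrac5{60}\hb(A_5)=\tfrac1{24}N.
\end{equation}

The groups $S_4$ and $A_5$ are maximal among the finite subgroups of $\SO_3(\R)$. So $\Aut(\cO)=\cO^\star$ in these cases, and $t=\hb$ for both groups. The group $\mathsf S$ fixes at most one vertex in each tree, and $\nu(1+i)=2$. Thus $t(S_4)\le1$, and equality requires $\fn=O_F$ and $2\in\cU$. Conversely, under these conditions every $v_\fp(2)$ is even, so $N$ is odd. The fixed point in $Y$ then has reduced unit group $\mathsf S$ by Lemma~\ref{lem:units}.

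If $\Gamma$ contains $A_5$, it has an element of order $5$, so $\sqrt5\in F$. Assume this. Any two icosahedral groups containing $\mathsf A$ are conjugate in $\SO_3(\R)$. As their tetrahedral subgroups form one conjugacy class, the conjugating element can be chosen to normalize $\mathsf A$, and then it lies in $\mathsf S$. So $\Gamma$ has at most one conjugacy class of subgroups $A_5$. The icosian ring over $\Q(\sqrt5)$ has unit discriminant, has reduced unit group $A_5$, and is spanned by its units \cite[V.3]{Vigneras}. Its $O_F$-span is therefore a maximal order, and it is the only order whose reduced unit group contains this copy of $A_5$. Hence $t(A_5)=[\fn=O_F]$. The formulas for $A_4$ now follow from \eqref{eq:exc1} and \eqref{eq:exc2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dih}]
Put $\Sigma=\sum_{m\text{ even}}\hb(D_m)$. By \eqref{eq:hbar}, \eqref{eq:ax2} and \eqref{eq:table}, we have for $n\ge2$
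\[
\tfrac12\alpha_n^*=\hb(D_n)+[n\in\{2,3,4\}]\,\hb(S_4)+[n\in\{2,3,5\}]\,\hb(A_5)+[n=2]\bigl(\hb(A_4)+2\Sigma\bigr).
\]
This gives $\hb(D_n)$ for $n\ge3$. Summing over all even $n$, we find
\[
\tfrac12\alpha_2=3\Sigma+2\hb(S_4)+\hb(A_5)+\hb(A_4).
\]
Eliminating $\Sigma$ between this equation and the case $n=2$ yields
\[
\hb(D_2)=\tfrac12\alpha_2^*-\tfrac13\alpha_2+\tfrac13\bigl(\hb(S_4)-\hb(A_4)-\hb(A_5)\bigr).
\]
By Theorem~\ref{thm:exc}, this is the stated formula.

Suppose that $\cO^\star$ is noncyclic and different from $\Aut(\cO)$. It contains all squares of $\Aut(\cO)$, so the pair $(\Aut(\cO),\cO^\star)$ is $(D_{2m},D_m)$ or $(S_4,A_4)$. In particular the index is $2$. By \eqref{eq:hbar}, the number $t_2(G)$ of such types with $\cO^\star\simeq G$ satisfies
\[
t_2(G)=2\bigl(t(G)-\hb(G)\bigr).
\]
For the pair $(D_{2m},D_m)$ there is one doubled axis, of order $m$. For $(S_4,A_4)$ there are three, of order $2$. These axes are reversible, and an order with cyclic $\cO^\star$ has no reversible axis. So \eqref{eq:ax2} gives $\beta_n^\circ=t_2(D_n)+[n=2]\,t_2(A_4)$, which is the formula for $t(D_n)$.
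\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bound}]
If $\cO^\star$ is noncyclic, then $\cO$ has a reversible axis. Let $w$ be its order, and let $p$ be a prime dividing $w$. The $\cO^\star$-orbit of the axis has $|\cO^\star|/(2w)$ members, each with $s=w$, and $|\Aut(\cO)|\le2|\cO^\star|$. By Proposition~\ref{prop:mass}, the type of $\cO$ contributes at least $1$ to $\alpha_p$. So it suffices to bound $\sum_H\sum_p\alpha_p$ for $\fn=O_F$.

For $n=2$, a dyadic factor \eqref{eq:locdih} is at most $q^W\le q^{v_\fp(2)}$, so the product of the local factors is at most $2^g$. For $n=p$ odd we need $(p-1)\mid2g$, and the inequality $1+2\tau\le2^{2\tau}$ bounds the product by $2^{2g/(p-1)}$. Each pair $(a,b)$ determines $H$, and $|\cU|\le2^{g-1}$. The total is therefore less than $2^g|\cU|^2+2^{g+1}|\cU|<8^g$.
\end{proof}

\section{Refined type numbers for cyclic reduced unit groups}\label{sec:cyclic}

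The cyclic groups are detected by the irreversible axes.

\begin{proof}[Proof of Theorem~\ref{thm:cyc}]
Fix $n\ge2$. By \eqref{eq:table}, an order $\cO$ has an irreversible axis of order $n$ in exactly three cases: when $\cO^\star\simeq C_n$, when $n=3$ and $\cO^\star\simeq A_4$, and when $n=2$ and $\cO^\star\simeq D_m$ with $m$ odd. Let $\mathcal G_n$ be this list of groups. In each case the irreversible axes form a single $\cO^\star$-orbit, of size $|\cO^\star|/n$. Hence \eqref{eq:hbar}, \eqref{eq:ax1} and \eqref{eq:ax2} give
\[
\sum_{G\in\mathcal G_n}\hb(G)=n\int\#\{\text{irreversible axes of order }n\}=n\lambda_n^*-\tfrac14\alpha_n^*.
\]

These axes also form a single $\Aut(\cO)$-orbit, and the stabilizer of an axis in $\Aut(\cO)$ has order $w'+s'$. So the sum of $w'+s'$ over them is $|\Aut(\cO)|$, and
\[
\sum_{G\in\mathcal G_n}t(G)=\int\sum_{\substack{K\text{ irreversible}\\ \text{of order }n}}(w'+s').
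\]
For an axis of order $n$ we have $w'=n(1+[K\text{ doubled}])$. By \eqref{eq:ax1} and \eqref{eq:ax3}, the same expression taken over all axes of order $n$ equals $n(\lambda_n^*+\theta_n^\circ)+\frac14\gamma_n^*$. A reversible axis has $s'=w'$, so by \eqref{eq:ax2} the reversible axes account for $\frac12(\alpha_n^*+\beta_n^\circ)$ of this. Subtracting, we obtain the formula for $t(C_n)$.

Every nontrivial element of $\Gamma$ lies in exactly one $T_K$. Therefore
\[
|\cO^\star|=1+\sum_{n\ge2}\varphi(n)\sum_K[n\mid w],\qquad
|\Aut(\cO)|=1+\sum_{n\ge2}\varphi(n)\sum_K[n\mid w'].
\]
Now $\int|\cO^\star|=\sum_G\hb(G)$ and $\int|\Aut(\cO)|=\sum_Gt(G)$. The formulas for $C_1$ follow from Proposition~\ref{prop:mass} and the equality $\int1=M$.
\end{proof}

\begin{rem}
As a check, let $F=\Q(\sqrt p)$ with $p\equiv3\pmod4$ and $p>3$, and let $\fd=\fn=O_F$. Then $\cU=\cV=\{1,2\}$, $N=1$, $\alpha_2=10$ and $\alpha_3=\alpha_4=4$. Write $h(m)$ for the class number of $\Q(\sqrt m)$, and put $\chi=\bigl(\frac2p\bigr)$. Then
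\[
\lambda_2=\frac{(7-3\chi)h(-p)}8+\frac{h(-2p)}4,\qquad
\lambda_3=\frac{h(-3p)}{12},\qquad \lambda_4=\frac{(3-\chi)h(-p)}8,
\]
and the sums with $n\ge5$ vanish. Theorems~\ref{thm:exc}--\ref{thm:cyc} then return the seven formulas of \cite[Section~8]{LXY}.
\end{rem}

\section{Calculations for real cyclotomic fields of $2$-power conductor}\label{sec:tower}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
The prime $2$ is totally ramified in $F$, so $\fd=O_F$ and $N=1$. By Weber's theorem the narrow class number of $F$ is odd, so $\cU=\cV=\{1\}$. Lemma~\ref{lem:units} gives $\Aut(\cO)=\cO^\star$ for all $\cO$, and hence $t=\hb$. Since $\sqrt2\in F$, Theorem~\ref{thm:exc} gives $t(S_4)=1$ and $t(A_4)=t(A_5)=0$.

As $2+\zeta_n+\zeta_n^{-1}=(\zeta_{2n}+\zeta_{2n}^{-1})^2$, the set $\cU_n$ is nonempty exactly when $n=3$ or $n\mid2g$. All totally positive units are squares, so $O_{K_a}^\times$ is generated by $O_F^\times$ and roots of unity. Hence $M_1=h_1/(4g)$ and $M_3=h_3/6$.

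The prime $3$ is inert in $F$, so $-1$ is a square at $3$, and $H\simeq\qalg{-3}{-1}$. Thus $\alpha_3=2$ and $\lambda_3=h_3/6$. For $n\mid2g$, the dyadic prime has $q=2$, $\delta_1=2$ and $\tau=2g/n$. So $W=\tau$ and $f=\tau-1$, and
\[
\alpha_{2g}=2,\qquad \alpha_n=3\cdot2^{g/n}-2\quad(n\mid g),\qquad
\lambda_n=\frac{h_1}{4g}\bigl(2^{2g/n}-1\bigr)\quad(n\mid 2g).
\]
For $n\in\{g,2g\}$ this gives $\alpha_n^*=2$ and $n\lambda_n^*=h_1/2$. For $n\mid g/2$ it gives $\alpha_n^*=3(y^2-y)$ and $\lambda_n^*=h_1(y^4-y^2)/(4g)$. Now apply Theorems~\ref{thm:dih} and~\ref{thm:cyc}.
\end{proof}

\begin{rem}
For $g=8$ we have $h_1=1$. The groups $D_2,D_4,D_8,D_{16},S_4$ then occur for $3,2,1,1,1$ types, while $C_4,C_8,C_{16}$ do not occur. This agrees with the machine enumeration in \cite{LS}. For $g=16$, Lewis and Schacher could not decide whether the norm one group of a maximal order can be cyclic of order $16$, that is, whether $t(C_8)>0$. Here $h_1=17$ \cite[Tables]{Washington}, so $t(C_8)=24$.
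\end{rem}

\section{Supersingular abelian surfaces}\label{sec:surf}

\begin{proof}[Proof of Theorem~\ref{thm:surf}]
Suppose that $X$ is such a surface over a field $k$, with $\End^0(X)=F=\Q(\sqrt p)$. Let $k_s$ be a separable closure of $k$. Then $\mathcal E=\End^0(X\otimes k_s)$ is isomorphic to $M_2(B)$, where $B$ is the quaternion $\Q$-algebra ramified at $p$ and $\infty$. The centralizer $H$ of $F$ in $\mathcal E$ is isomorphic to $B\otimes F$. It is totally definite and has $\fd=O_F$.

The Galois group of $k_s/k$ acts on $\mathcal E$ through a finite quotient, with ring of invariants $F$. By the Skolem--Noether theorem, each Galois element $\sigma$ acts as conjugation by some $x_\sigma\in H^\times$. The classes of the $x_\sigma$ form a finite subgroup $G\subset\Gamma$. If $G$ were cyclic, it would lie in some $T_K$, and $K$ would consist of invariants. So $G$ is noncyclic.

We claim that $\nu(G)=1$. Choose a polarization of $X$ over $k$. Its Rosati involution is positive and preserves $F$. So it is trivial on $F$, and it restricts to the canonical involution of $H$. Let $l\ne p$ be a prime. Since $\mathcal E\otimes\Q_l=\End(V_lX)$, the element $\sigma$ acts on $V_lX$ as $cx_\sigma$ for some $c\in\Q_l^\times$. It multiplies the Weil pairing by the value of the cyclotomic character, so
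\[
c^2\Nr(x_\sigma)\in\Z_l^\times\qquad\text{in }F\otimes\Q_l.
\]
Hence $\Nr(x_\sigma)$ is a positive rational number with even valuation at every $l\ne p$. It is therefore a square in $F$, which proves the claim.

The group $G$ contains $D_n$ for some prime $n$, and $n\in\{2,3\}$ because $F\ne\Q(\sqrt5)$. Since $\nu(G)=1$, it follows that $H\simeq\qalg{-1}{-1}$ or $H\simeq\qalg{-3}{-1}$. But $2$ and $3$ split in $F$ when $p\equiv1\pmod{24}$, so these algebras are ramified above $2$ and above $3$ respectively. This contradicts $\fd=O_F$.
\end{proof}

\end{document}
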